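\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\N}{{\cal N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Minimal creation of excitations from a non-uniform impurity motion in the condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how few Bogoliubov excitations a point-like impurity can create while it is carried through a homogeneous three-dimensional Bose-Einstein condensate. For uniform motion their number is known to stay bounded below the speed of sound $c_s$, to grow logarithmically at $c_s$, and to grow linearly above it. We consider all trajectories of bounded speed. Any motion in a plane with displacement $L>c_sT$ in time $T$ creates a number of excitations at least of order $(L-c_sT)^{3/2}T^{-1/2}$, up to an additive constant. We construct trajectories that attain this order uniformly across the threshold. At the critical mean speed the final number can be kept bounded. The largest number present during the motion can then be reduced, asymptotically, to one half of its value for uniform motion and no further. For non-planar trajectories we prove that a supersonic mean velocity still forces linear growth.
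\end{abstract}

\maketitle

\section{Introduction}

A superfluid lets an object pass without friction as long as the object is slow enough. Landau located the threshold by comparing the energy $\epsilon(p)$ and the momentum $p$ of one excitation \cite{landau}, which gives
\be
v_{\rm L}=\min_p\frac{\epsilon(p)}{p}.
\ee
For a weakly interacting Bose-Einstein condensate (BEC), $v_{\rm L}$ is the speed of sound $c_s$ \cite{bog}. A faster impurity emits Cherenkov radiation at a steady rate \cite{km,ap}.

This argument has two limitations: it says nothing about finite times, and it assumes a constant velocity. The first was removed by Suzuki \cite{suzuki}, who counted the Bogoliubov excitations (bogolons) created by a point-like impurity that is inserted at $t=0$ and then moves uniformly. Their number tends to a constant for $v<c_s$, grows as $\log t$ at $v=c_s$, and grows as $t$ for $v>c_s$. That work left open whether these laws are caused by the sudden start, and what replaces them for other trajectories.

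Non-uniform motions have been treated one family at a time \cite{s05,s06,s10,kovalev}. These studies show that acceleration opens emission below $c_s$. To our knowledge, the opposite question has not been settled: can a well-designed motion suppress the emission above $c_s$? The answer is not obvious, because a wave emitted at one time can be absorbed at another. A trapped atom, for example, can be transported with no final excitation by shaping its trajectory \cite{chen}. We shall also see that shaking a fast impurity does lower its emission.

We therefore ask for the smallest number of bogolons that must be created to displace an impurity by $L$ in time $T$. We keep the model of Ref.~\cite{suzuki} and allow any velocity history of bounded speed, with no smoothness and no bound on the acceleration. In natural units, and for motion in a plane, the smallest final number obeys
\be\label{intro}
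1+\N_{\rm fin}\asymp1+(L-T)_+^{3/2}\,T^{-1/2}
\ee
uniformly in $L$ and $T\ge1$. Here $x_+=\max(x,0)$, and $\asymp$ means equality up to constant factors. At $L=T$, the smallest possible peak number is $(\frac13+o(1))\log T$, while uniform motion gives $\frac23\log T$. Finally, linear growth above $c_s$ holds for all three-dimensional trajectories of bounded speed. Landau's velocity is thus a threshold for the mean motion, whatever protocol is used.

Sec.~\ref{sec:model} sets up the model and the minimization problem. Sec.~\ref{sec:res} derives the lower bounds and the trajectories that attain them, which lead to Theorems~\ref{th1}--\ref{th3}. Sec.~\ref{sec:dis} discusses consequences, assumptions and earlier work, and Sec.~\ref{sec:sum} concludes.

\section{Impurity model and number of Bogoliubov excitations}\label{sec:model}

Consider a homogeneous BEC of density $n_0$ and boson mass $m_B$ at zero temperature. A point-like impurity with coupling $g_{\rm i}$ is guided along a trajectory $\vec\zeta(t)$. In the Bogoliubov approximation and the thermodynamic limit \cite{suzuki},
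\be\label{ham}
H=\int d^3k\,\Big[\hbar\omega_k\hat b^\dagger_{\vec k}\hat b_{\vec k}
+g_{\rm i}\sqrt{\frac{n_0\epsilon_k}{(2\pi)^3\hbar\omega_k}}\,
\big(\e^{-\I\vec k\cdot\vec\zeta(t)}\hat b^\dagger_{\vec k}+{\rm h.c.}\big)\Big],
\ee
where $\epsilon_k=\hbar^2k^2/2m_B$, $\omega_k=c_sk\sqrt{1+(k\xi)^2}$ and $\xi=\hbar/(2m_Bc_s)$. The state at $t=0$ is the bogolon vacuum.

We measure length in units of $\xi$, time in units of $\xi/c_s$, and the number of bogolons in units of $\N_0=n_0g_{\rm i}^2/[8\pi^2\xi^3(m_Bc_s^2)^2]$. The Heisenberg equation for $\hat b_{\vec k}$ is linear, and its solution gives the mean number at time $t$:
\be\label{N}
\N(t)=\frac1{4\pi}\int d^3k\,\frac{k^2}{\omega_k}\,|I_{\vec k}(t)|^2,\qquad
I_{\vec k}(t)=\int_0^tds\,\e^{\I\omega_ks-\I\vec k\cdot\vec\zeta(s)} .
\ee

It is convenient to fix a polar axis and to write
\be
\kappa=\sqrt{1+k^2},\qquad u=\cos\theta,\qquad \Delta=\kappa-u .
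\ee
Then $\omega_k=k\kappa$ and
\be\label{norm}
\N(t)=\|kI_{\vec k}(t)\|^2,\qquad \|A\|^2=\frac12\int_{-1}^1du\int_1^\infty d\kappa\,\langle|A|^2\rangle,
\ee
where the brackets denote the azimuthal average. At fixed $\Delta$, the variable $\kappa$ runs over an interval of length $\min(\Delta,2)$. For $\Delta\le1/2$ we have $u\ge1/2$ and $k\le2\sqrt\Delta$.

Fix any speed limit $V>1$. A trajectory is called \textit{admissible} if $|\vec\zeta(t)-\vec\zeta(s)|\le V|t-s|$ for all $s,t$. For $T\ge1$ and $0\le\beta\le V$, we define
\be
\N_{\rm fin}(\beta,T)=\inf\N(T),\qquad
\N_{\rm peak}(\beta,T)=\inf\,\sup_{0\le t\le T}\N(t).
\ee
The infima run over admissible trajectories that lie in a plane and satisfy $|\vec\zeta(T)-\vec\zeta(0)|=\beta T$. The results are expressed through
\be\label{par}
\delta=\beta-1,\qquad B=\delta_+^{3/2}T,\qquad\rho=\max(|\delta|,T^{-2/3}).
\ee

Three remarks are in order. First, $\N$ counts both the radiation and the cloud that travels with the impurity. The cloud can be undone by slowing down, which is why the final and peak numbers differ. Second, the planar class contains all straight, oscillating and circular motions. The condensate is always three-dimensional. Third, $c$ and $C$ below are positive constants that depend at most on $V$, unless a further dependence is indicated.

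\section{Results}\label{sec:res}

\subsection{Uniform motion}\label{sec:uni}

Our reference point is the result of Ref.~\cite{suzuki}. For constant speed $\beta$ and large $t$,
\be\label{known}
\N(t)\simeq\begin{cases}
\beta^{-1}\log\dfrac{1+\beta}{1-\beta}&\text{for }\beta<1,\\[2mm]
\frac23\log t&\text{for }\beta=1,\\[1mm]
\Gamma(\beta)\,t&\text{for }\beta>1,
\end{cases}
\ee
where $\Gamma(\beta)=(\pi/2\beta)[\beta\sqrt{\beta^2-1}-\log(\beta+\sqrt{\beta^2-1})]$ is of order $\delta^{3/2}$ near the threshold.

Our derivations need only the elementary estimates
\be\label{uni}
|kI_{\vec k}(t)|\le\min\Big(kt,\frac2{|\kappa-\beta u|}\Big),\qquad
\int_{-1}^1du\,|kI_{\vec k}(t)|^2\le Ckt\quad(\beta\ge\tfrac12).
\ee
The first shows that $\N(t)$ is bounded when $\beta$ stays below $1$ by a fixed margin. For $1/2\le\beta\le V$, we use the second for $\kappa\le2V$ and the first for $\kappa>2V$, and find $\N(t)\le C(1+t)$. Hence, for any fixed $\rho_0\in(0,1/2)$, uniform motion satisfies
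\be\label{far}
\sup_{t\le T}\N(t)\le C_{\rho_0}(1+B)\qquad\text{if }\rho>\rho_0 .
\ee

\subsection{Lower bound for planar motion}

We measure how far the impurity outruns sound between the times $s<t$ by the \textit{excess}
\be
X(s,t)=|\vec\zeta(t)-\vec\zeta(s)|-(t-s).
\ee
It is subadditive: $X(s,t)\le X(s,s')+X(s',t)$ for $s<s'<t$. The plan is to show that each gain $X\sim(t-s)^{1/3}$ costs a fixed number of bogolons, which no motion at other times can cancel.

\subsubsection{Reduction to one-sided spectra}

Let the motion take place in the plane $x_3=0$, and write $\vec k=(\vec q,k_3)$ and $q=|\vec q|$. Define
\be
G_{\vec q}(t)=\e^{\I\omega_qt-\I\vec q\cdot\vec\zeta(t)}\quad(0\le t\le T),
\ee
with $G_{\vec q}=0$ at other times, and let $\hat G_{\vec q}(\nu)=\int dt\,G_{\vec q}(t)\e^{\I\nu t}$. Then $I_{\vec k}(T)=\hat G_{\vec q}(\nu)$ with $\nu=\omega_k-\omega_q$. As $k_3$ varies, $\nu$ sweeps the whole positive half-line. Since $d\nu=(1+2k^2)k_3\,dk_3/\omega_k$, Eq.~\eqref{N} becomes
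\be\label{half}
\N(T)=\frac1{2\pi}\int d^2q\int_0^\infty d\nu\,\frac{k^2}{(1+2k^2)k_3}\,|\hat G_{\vec q}(\nu)|^2 ,
\ee
where $k_3>0$.

Take $0<q\le1$ and put $\nu=xq^3$. Then $k^2/(1+2k^2)\ge q^2/3$, and
\be
k_3^2\le\omega_k^2-\omega_q^2=\nu(2\omega_q+\nu)\le q^4x(2\sqrt2+x)\le2q^4(1+x^2).
\ee
The weight in Eq.~\eqref{half} is therefore at least $1/[5(1+x^2)]$. We introduce
\be
f_{\vec q}(t)=\int_0^\infty\frac{d\nu}{2\pi}\,\hat G_{\vec q}(\nu)\e^{-\I\nu t},\qquad
F_{\vec q}(t)=\int_0^\infty\frac{d\nu}{2\pi}\,\frac{\hat G_{\vec q}(\nu)\e^{-\I\nu t}}{1-\I\nu/q^3},
\ee
so that $f_{\vec q}=F_{\vec q}+q^{-3}\dot F_{\vec q}$. Plancherel's identity gives
\be\label{local}
\N(T)\ge\frac15\int_{-\infty}^\infty dt\int_{q\le1}d^2q\,|F_{\vec q}(t)|^2 .
\ee
The right-hand side is the time integral of a non-negative density. Lower bounds obtained on non-overlapping time intervals can thus be added.

\subsubsection{Cost of one supersonic passage}

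Fix $\alpha\in(0,1]$. We call an interval $P=[a,a+\tau]\subset[0,T]$ with $\tau>0$ a \textit{passage} if
\be\label{pass}
X(a,a+\tau)=\alpha\tau^{1/3}=:X_P,\qquad X(s,t)\le\alpha(t-s)^{1/3}\quad\text{for all }s<t\text{ in }P .
\ee
We show that every passage satisfies
\be\label{cost}
\int_Pdt\int_{q\le1}d^2q\,|F_{\vec q}(t)|^2\ge c_\alpha>0,
\ee
where $c_\alpha$ depends only on $\alpha$ and $V$.

\textit{Shape of a passage.} Let $\vec e$ be the direction of $\vec\zeta(a+\tau)-\vec\zeta(a)$, and let $\vec e_\perp$ be a unit normal to it in the plane. Write
\be
\vec\zeta(t)-\vec\zeta(a)=[t-a+y(t)]\,\vec e+z(t)\,\vec e_\perp,\qquad\sigma=(t-a)/\tau .
\ee
Increments of $y$ are bounded above by the excess. Applying Eq.~\eqref{pass} to $[a,t]$ and to $[t,a+\tau]$ gives
\be\label{shape}
X_P[1-(1-\sigma)^{1/3}]\le y(t)\le X_P\,\sigma^{1/3}.
\ee
The speed limit implies $X_P\le(V-1)\tau$, and hence $X_P\ge\alpha^{3/2}/\sqrt{V-1}$. Since $y\ge0$, we also have
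\be
z(t)^2\le(t-a+X_P)^2-(t-a)^2\le(V+1)X_P\tau .
\ee

\textit{Choice of modes.} Put $\varepsilon=\varepsilon_0\alpha^3/\sqrt V$, where $\varepsilon_0\le1/14$ is a small absolute constant. Consider $\vec q=q_1\vec e+q_2\vec e_\perp$ in the rectangle
\be\label{rect}
\frac{\varepsilon}{X_P}\le q_1\le\frac{2\varepsilon}{X_P},\qquad
|q_2|\le\frac{\varepsilon^2}{\sqrt{(V+1)X_P\tau}} .
\ee
There $q\le3\varepsilon/X_P\le1$ and $q^3\tau\ge\varepsilon^3$. After multiplying $G_{\vec q}$ by a constant phase, which does not affect $|F_{\vec q}|$, we have $G_{\vec q}=\e^{-\I\phi}$ on $P$ with
\be
\phi(t)=q_1y(t)+q_2z(t)-(\omega_q-q_1)(t-a).
\ee
Now $0\le\omega_q-q_1\le q^3/2+q_2^2/2q_1$. Each of $|q_2z|$, $q^3\tau/2$ and $q_2^2\tau/2q_1$ is at most $\varepsilon^2$. Therefore
\be\label{phi}
|\phi-q_1y|\le3\varepsilon^2,\qquad0\le q_1y\le2\varepsilon\qquad\text{on }P.
\ee

\textit{A test function that controls the motion outside $P$.} Fix a smooth function $\Lambda(\sigma)$ supported in $(0,1)$. Let it rise monotonically from $0$ to $1$ on $[0,\frac1{64}]$, equal $1$ on $[\frac1{64},\frac{63}{64}]$, and then fall monotonically to $0$. Define
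\be
\mu(t)=-\Lambda'(\sigma),\qquad\tilde\mu(t)=\frac1\pi\,{\cal P}\!\!\int\frac{\mu(s)\,ds}{t-s},
\ee
where ${\cal P}$ is the principal value. The function $\tilde\mu$ is bounded by an absolute constant. Outside $P$, an integration by parts shows that it is positive:
\be\label{pos}
\tilde\mu(t)=\frac1\pi\int_0^1\frac{\Lambda(\sigma')\,d\sigma'}{(\sigma-\sigma')^2}>0 .
\ee
Both $\mu$ and $\tilde\mu$ are integrable and have zero integral. Using $\int_0^\infty d\nu\,\e^{\I\nu x}=\pi\delta(x)+\I{\cal P}(1/x)$, we obtain
\be
2\int dt\,f_{\vec q}\,\mu=\int dt\,G_{\vec q}\,(\mu+\I\tilde\mu)=\int dt\,(G_{\vec q}-1)(\mu+\I\tilde\mu).
\ee
Minus the imaginary part of this identity is
\be\label{key}
-2\,{\rm Im}\int dt\,f_{\vec q}\,\mu=\int_Pdt\,\big[\mu\sin\phi+(1-\cos\phi)\tilde\mu\big]
+\int_{t\notin P}dt\,(1-{\rm Re}\,G_{\vec q})\,\tilde\mu .
\ee
The last integral is non-negative by Eq.~\eqref{pos} and $|G_{\vec q}|\le1$. This is the central point: whatever the impurity does before or after $P$ can only increase the right-hand side.

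By Eq.~\eqref{shape}, $y\le X_P/4$ where $\mu<0$, and $y\ge3X_P/4$ where $\mu>0$. Hence $\int\mu\,q_1y\,dt\ge q_1X_P\tau/2\ge\varepsilon\tau/2$. By Eq.~\eqref{phi}, the rest of the integral over $P$ is at most an absolute constant times $\varepsilon^2\tau$. For small $\varepsilon_0$ we conclude that $|\int f_{\vec q}\,\mu\,dt|\ge\varepsilon\tau/8$.

On the other hand, the Cauchy-Schwarz inequality and $q^3\tau\ge\varepsilon^3$ give
\be
\Big|\int dt\,f_{\vec q}\,\mu\Big|=\Big|\int_Pdt\,F_{\vec q}\,(\mu-q^{-3}\dot\mu)\Big|
\le C\varepsilon^{-3}\tau^{1/2}\Big(\int_Pdt\,|F_{\vec q}|^2\Big)^{1/2}.
\ee
Thus $\int_P|F_{\vec q}|^2dt\ge c\,\varepsilon^8\tau$. The rectangle \eqref{rect} has area $2\varepsilon^3/(\sqrt{V+1}\,\alpha^{3/2}\tau)$. The factors of $\tau$ cancel on integration over $\vec q$, and Eq.~\eqref{cost} follows.

\subsubsection{Counting the passages}\label{sec:count}

Take an interval $[s_*,t_*]\subset[0,T]$ and put $t_0=s_*$. Let $t_j$ be the first time $t\le t_*$ at which some $s\in[t_{j-1},t)$ satisfies $X(s,t)\ge\alpha(t-s)^{1/3}$. Such pairs obey $t-s\ge[\alpha/(V-1)]^{3/2}$. Hence the first time is attained whenever such a pair exists, and the procedure stops after a finite number $n$ of steps.

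The times $t_1,\dots,t_n$ divide the interval into $n+1$ \textit{blocks}, the last of which may have zero length. By continuity, $X(s,t)\le\alpha(t-s)^{1/3}$ whenever $s<t$ lie in one block. Each of the first $n$ blocks contains a passage. Eqs.~\eqref{local} and \eqref{cost} then give
\be\label{nN}
n\le C_\alpha\,\N(T).
\ee
By subadditivity of $X$ and concavity of the cube root,
\be
X(s_*,t_*)\le\alpha(n+1)^{2/3}(t_*-s_*)^{1/3}.
\ee
We set $\alpha=1$, solve for $n$, and add the costs of the passages found in different intervals. This proves our first result.

\begin{theorem}\label{th1}
For every admissible planar trajectory and every finite family of non-overlapping intervals $[s_j,s_j+\tau_j]\subset[0,T]$,
\be\label{main}
\N(T)\ge c\sum_j\Big[\frac{X(s_j,s_j+\tau_j)_+^{3/2}}{\tau_j^{1/2}}-1\Big]_+ .
\ee
In particular, $\N_{\rm fin}(\beta,T)\ge c(B-1)$.
\end{theorem}

\subsection{A gradual approach to the critical velocity}\label{sec:up}

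We now construct a straight trajectory that attains this bound. In view of Eq.~\eqref{far}, we may assume $\rho\le\rho_0=\min[1/24,(V-1)/6]$.

The impurity starts from rest along the polar axis with velocity
\be\label{ramp}
v(t)=1-r(t),\qquad r(t)=(1+4\rho^{1/6}t)^{-3/4}.
\ee
This ramp lasts until the time $t_{\rm r}$ at which $r(t_{\rm r})=\rho$. The impurity then cruises at a constant speed $1+\delta_1$. During $[T-t_{\rm r},T]$ it returns to rest along the time-reversed ramp.

Eq.~\eqref{ramp} gives $t_{\rm r}\le\rho^{-3/2}/4\le T/4$. The total lag behind sound on the two ramps is
\be
\ell=2\int_0^{t_{\rm r}}r\,dt\le2\rho^{-1/2}\le2\rho T .
\ee
The displacement is $\beta T$ if we choose $\delta_1(T-2t_{\rm r})=\delta\,T+\ell$. Then $|\delta_1|\le6\rho$, so the trajectory is admissible. Moreover,
\be\label{sub}
\delta_1\le-\rho/2\qquad\text{if }\delta<0\text{ and }\rho^{3/2}T\ge4 .
\ee

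The phase $\vartheta$ of the integrand of $I_{\vec k}$ has derivative $kD(t)$, where $D(t)=\kappa-uv(t)$. We estimate the norm \eqref{norm} separately in two regions, uniformly for $t\le T$.

\subsubsection{Case (a): $\Delta\le12\rho$}

This region has area $72\rho^2$ in the $(u,\kappa)$ plane. On each ramp, $D=\Delta+ur$ is monotone and at least $\rho/2$. One integration by parts bounds the contribution of a ramp to $|kI_{\vec k}|$ by $4/\rho$. Its norm is therefore ${\cal O}(1)$.

For the cruise, we integrate the second estimate in Eq.~\eqref{uni} over $1\le\kappa\le1+12\rho$. The squared norm is at most $C\rho^{3/2}T$. This is at most $C(1+B)$, except in the situation of Eq.~\eqref{sub}. In that situation $D\ge\rho/4$ during the cruise, and the norm is again ${\cal O}(1)$. The squared norm of $kI_{\vec k}(t)$ in region (a) is thus at most $C(1+B)$.

\subsubsection{Case (b): $\Delta>12\rho$}

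Here $D\ge\Delta/2$ at all times. Indeed, $D\ge\Delta-6\rho$ for $u\ge0$, and $D\ge\kappa$ for $u<0$. An integration by parts gives
\be\label{ibp}
\I kI_{\vec k}(t)=\frac{\e^{\I\vartheta(t)}}{D(t)}-\frac{\e^{\I\vartheta(0)}}{\kappa}-\int_0^t\e^{\I\vartheta}\,d\Big(\frac1D\Big).
\ee
The second term has norm at most $1$. The last term receives contributions from the two velocity jumps and from the two ramps. Each jump contributes at most $28\rho/\Delta^2$. Its squared norm is bounded by $C\rho^2\int_{12\rho}^\infty\Delta^{-3}d\Delta={\cal O}(1)$.

Let $Y=\int\e^{\I\vartheta}\dot DD^{-2}ds$ be the contribution of a ramp, or of a part of one. Monotonicity of $D$ gives $|Y|\le2/\Delta$. This already yields a norm ${\cal O}(1)$ on $\Delta>1/2$.

For $\Delta\le1/2$ we use $|\dot r|=3\rho^{1/6}r^{7/3}$, so that
\be
\frac{|\dot D|}{D^3}=\frac{3u\rho^{1/6}r^{7/3}}{(\Delta+ur)^3}\le C\rho^{1/6}\Delta^{-2/3}.
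\ee
As a function of $r$, the middle expression has at most one interior extremum. A second integration by parts therefore gives $|Y|\le C\rho^{1/6}\Delta^{-2/3}/k$. We multiply the two bounds on $|Y|$ and use $\int d\kappa/k\le2\sqrt\Delta$ at fixed $\Delta$. The squared norm of $Y$ on $12\rho<\Delta\le1/2$ is then at most
\be
C\rho^{1/6}\int_{12\rho}^{1/2}\Delta^{-7/6}\,d\Delta={\cal O}(1).
\ee

The first term of Eq.~\eqref{ibp} is the cloud. At $t=T$ we have $D=\kappa$, so its norm is at most $1$. At any time, its squared norm is at most
\be
\frac12\int_{12\rho}^{1/2}\frac{\Delta\,d\Delta}{(\Delta-6\rho)^2}+{\cal O}(1)=\frac12\log\frac1\rho+{\cal O}(1).
\ee
Combining cases (a) and (b) by the triangle inequality, we obtain
\be\label{upper}
\N(T)\le C(1+B),\qquad
\sup_{t\le T}\sqrt{\N(t)}\le\sqrt{\tfrac12\log(1/\rho)}+C\sqrt{1+B}.
\ee

\subsection{The unavoidable cloud}\label{sec:cloud}

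We next show that the coefficient $\frac12$ in Eq.~\eqref{upper} cannot be lowered. Take any trajectory allowed in the definition of $\N_{\rm peak}(\beta,T)$. We may assume $\N(T)\le\log(1/\rho)$, since otherwise there is nothing to prove. The idea is that such a trajectory has few passages, and must then be nearly straight and sonic on most time windows.

Fix a small $\eta>0$. The threshold $\alpha$ will be chosen in terms of $\eta$, and $\rho$ will be taken small in terms of both. Let the polar axis $\vec e$ point along $\vec\zeta(T)-\vec\zeta(0)$, and write $\vec\zeta(t)-\vec\zeta(0)=[t+y(t)]\vec e+z(t)\vec e_\perp$. We keep only the modes with
\be\label{modes}
\rho^{1-\eta}\le\Delta\le\eta,\qquad k\ge\eta\sqrt\Delta .
\ee
For these modes $k\le2\sqrt\Delta$, and the component of $\vec k$ normal to $\vec e$ is at most $3\Delta$.

For a given mode, divide $[0,T]$ into $M=\lfloor\eta k\Delta T\rfloor$ windows of equal length $h$. Since $T\ge\rho^{-3/2}$, we have $M\ge\lfloor\eta^2\rho^{-3\eta/2}\rfloor$ and
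\be\label{h}
1\le\frac1{\eta k\Delta}\le h\le\frac{2}{\eta^2\Delta^{3/2}} .
\ee
Apply the construction of Sec.~\ref{sec:count} to $[0,T]$. By Eq.~\eqref{nN}, it produces $n\le C_\alpha\log(1/\rho)$ block boundaries. For small $\rho$, and for all modes \eqref{modes}, it follows that
\be
n\le\sqrt\alpha\,M,\qquad\rho h\le\alpha h^{1/3}.
\ee

\textit{Most windows are nearly straight.} Let $y_W$ be the increment of $y$ over a window $W$, and let $n_W$ be the number of block boundaries in its interior. Subadditivity gives $y_W\le(n_W+1)\alpha h^{1/3}$. The positive increments therefore sum to at most $2M\alpha h^{1/3}$. All increments sum to $\delta\,T\ge-M\alpha h^{1/3}$. Hence at most $3\sqrt\alpha M$ windows have $y_W<-\sqrt\alpha\,h^{1/3}$.

Call a window \textit{good} if $n_W=0$ and $y_W\ge-\sqrt\alpha\,h^{1/3}$. At least $(1-4\sqrt\alpha)M$ windows are good. In a good window, let $t'$, $y'$ and $z'$ be the increments of $t$, $y$ and $z$ from its left end. Bounding the excess on both sides of $t$ gives $-2\sqrt\alpha\,h^{1/3}\le y'\le\alpha h^{1/3}$. Consequently
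\be
z'^2\le(t'+\alpha h^{1/3})^2-(t'+y')^2\le12\sqrt\alpha\,h^{4/3}.
\ee
Together with Eq.~\eqref{h}, these bounds show that
\be
|ku\,y'+(\vec k\cdot\vec e_\perp)z'|\le C\alpha^{1/4}\eta^{-4/3}.
\ee
We choose $\alpha$ so that this is at most $\eta$, and so that $4\sqrt\alpha\le\eta$. On a good window, $\e^{-\I k\Delta t}\dot I_{\vec k}(t)$ then has modulus one and a phase within $\eta$ of a constant.

\textit{Each good window carries the cloud.} Let $\chi$ be the trapezoid of height $1$ that vanishes at both ends of a good window and has linear sides of duration $\eta h$. By Eq.~\eqref{h}, $\int\dot\chi^2dt=2/(\eta h)\le2\eta k^2\Delta^2h$. Integration by parts and the Cauchy-Schwarz inequality give
\begin{align}
(1-\eta)h\cos\eta&\le\Big|\int_Wdt\,\chi\,\e^{-\I k\Delta t}\dot I_{\vec k}\Big|
=\Big|\int_Wdt\,(\dot\chi-\I k\Delta\chi)\,\e^{-\I k\Delta t}I_{\vec k}\Big|\nonumber\\
&\le\Delta\sqrt{(1+2\eta)h}\,\Big(\int_Wdt\,|kI_{\vec k}|^2\Big)^{1/2}.
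\end{align}
This holds whatever radiation is present at the beginning of the window. Summing over the good windows, we find $T^{-1}\int_0^T|kI_{\vec k}|^2dt\ge(1-C\eta)/\Delta^2$.

At fixed $\Delta$, the modes \eqref{modes} fill a $\kappa$ interval of length at least $(1-\eta^2)\Delta$. Eq.~\eqref{norm} now yields
\be\label{lowpeak}
\sup_{t\le T}\N(t)\ge\frac1T\int_0^T\N(t)\,dt\ge\frac{1-C\eta}2\,\log\frac{\eta}{\rho^{1-\eta}} .
\ee
Letting $\rho\to0$ and then $\eta\to0$ gives $\N_{\rm peak}\ge[\frac12-o(1)]\log(1/\rho)$.

\subsection{Minimal numbers of created bogolons}

Theorem~\ref{th1} and Eqs.~\eqref{far}, \eqref{upper} and \eqref{lowpeak} combine into the following statement.

\begin{theorem}\label{th2}
With $B$ and $\rho$ as in Eq.~\eqref{par}, uniformly for $T\ge1$ and $0\le\beta\le V$,
\be
1+\N_{\rm fin}\asymp1+B,\qquad1+\N_{\rm peak}\asymp1+B+[\log(1/\rho)]_+ ,
\ee
with constants that depend only on $V$. If $\rho\to0$ and $B=o(\log(1/\rho))$, then
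\be
\N_{\rm peak}=\big[\tfrac12+o(1)\big]\log(1/\rho).
\ee
The upper bounds are attained by motion along a straight line.
\end{theorem}

For fixed $\beta$ and $T\to\infty$, the counterpart of Eq.~\eqref{known} for optimal motion is therefore
\be\label{new}
\N_{\rm peak}(\beta,T)\begin{cases}
={\cal O}(1)&\text{for }\beta<1,\\[1mm]
\simeq\frac13\log T&\text{for }\beta=1,\\[1mm]
\asymp(\beta-1)^{3/2}\,T&\text{for }\beta>1.
\end{cases}
\ee
As $\beta\to1$ from below, the bounded value in the first line behaves as $\frac12\log[1/(1-\beta)]$. This is again half of the value for uniform motion. The final number has only two regimes: it is bounded for $\beta\le1$ and linear in $T$ for $\beta>1$.

\subsection{Non-planar motion}

Eq.~\eqref{half} uses a direction normal to the motion. Without such a direction we can still prove linear growth, by a different argument which gives no explicit constant.

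\begin{theorem}\label{th3}
Let $1<\beta\le V$. There are $c_\beta>0$ and $T_\beta$, depending only on $\beta$ and $V$, with the following property. Every admissible trajectory in three dimensions with $T\ge T_\beta$ and $|\vec\zeta(T)-\vec\zeta(0)|\ge\beta T$ satisfies $\N(T)\ge c_\beta T$.
\end{theorem}

\subsubsection{The emitted field along the trajectory}

Let $m(k)\ge0$ be smooth, not identically zero, and compactly supported in $(0,\infty)$. Define
\be
K_m(t,\vec x)=\int d^3k\,m(k)\,\e^{\I\omega_kt-\I\vec k\cdot\vec x}.
\ee
This kernel obeys the standard dispersive estimate
\be\label{disp}
|K_m(t,\vec x)|\le C_m(1+|t|)^{-3/2}.
\ee
For $|\vec x|\le|t|/2$, this follows by integrating by parts in $k$, because $d\omega_k/dk\ge1$. For $|\vec x|>|t|/2$, the angular integral gives a factor $1/|\vec x|$. The radial integral then gives $|t|^{-1/2}$ by van der Corput's lemma \cite{stein}, because $d^2\omega_k/dk^2>0$.

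Let $S$ map a function $g\in L^2(0,T)$ to $\int_0^Tds\,g(s)\e^{\I\omega_ks-\I\vec k\cdot\vec\zeta(s)}$, regarded as an element of $L^2(m\,d^3k)$. The operator $S^*S$ has kernel $K_m(t-s,\vec\zeta(t)-\vec\zeta(s))$. By Eq.~\eqref{disp} and Schur's test, $\|S\|$ is bounded independently of $T$ and of the trajectory. Since $I_{\vec k}(T)=S1$, the function $\Phi=S^*I(T)$ satisfies
\be\label{Phi}
\Phi(s)=\int_0^Tdt\,K_m\big(t-s,\vec\zeta(t)-\vec\zeta(s)\big),\qquad
\int_0^Tds\,|\Phi(s)|^2\le C_m\,\N(T).
\ee

\subsubsection{Exclusion of silent supersonic paths}

Suppose that Theorem~\ref{th3} fails. Then there are trajectories $\vec\zeta_n$ with $T_n\to\infty$, displacement at least $\beta T_n$, and $\N(T_n)/T_n\to0$. Extend each of them by constants outside $[0,T_n]$. Choose $s$ uniformly in $[0,T_n]$ and consider the random path
\be
\vec\gamma(t)=\vec\zeta_n(s+t)-\vec\zeta_n(s).
\ee
Admissible paths with $\vec\gamma(0)=0$ form a compact space under locally uniform convergence. Along a subsequence, the laws of $\vec\gamma$ therefore converge. The limit law has stationary increments and satisfies $|\mathbb E\,\vec\gamma(1)|\ge\beta$.

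By Eq.~\eqref{disp}, the functional
\be
\Psi_m[\vec\gamma]=\int_{-\infty}^\infty dt\,K_m(t,\vec\gamma(t))
\ee
is bounded and continuous. On the shifted path it differs from $\Phi(s)$ by at most $C_m[1+\min(s,T_n-s)]^{-1/2}$. Eq.~\eqref{Phi} then implies $\mathbb E|\Psi_m|^2=0$ in the limit. We apply this to the countable family $m_j(k)=m(jk)$, $j=1,2,\dots$. Almost surely, all $\Psi_{m_j}$ vanish.

By Birkhoff's ergodic theorem, $\vec\gamma(t)/t$ almost surely has one and the same limit $\vec v$ as $t\to\pm\infty$, and $\mathbb E\,\vec v=\mathbb E\,\vec\gamma(1)$. Hence there is a path with $|\vec v|\ge\beta$ on which all $\Psi_{m_j}$ vanish. Rescaling $k$ and $t$ for this path gives
\be
0=j^2\Psi_{m_j}=\int dt\int d^3k\,m(k)\exp\Big[\I kt\sqrt{1+k^2/j^2}-\I\vec k\cdot\frac{\vec\gamma(jt)}{j}\Big].
\ee
For large $j$ and $|t|\ge1$ we have $|\vec\gamma(jt)/j|\ge(1+\beta)|t|/2$. The $\vec k$ gradient of the phase is then at least $(\beta-1)|t|/4$ on the support of $m$. Two integrations by parts bound the inner integral by a constant times $t^{-2}$, uniformly in $j$. Dominated convergence gives
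\be
0=2\pi\int d^3k\,m(k)\,\delta(k-\vec k\cdot\vec v)=\frac{4\pi^2}{|\vec v|}\int_0^\infty dk\,k\,m(k)>0 .
\ee
This contradiction proves Theorem~\ref{th3}.

\section{Discussions}\label{sec:dis}

\subsection{Further analysis of results}

\subsubsection{A sound cone for the impurity}

Theorem~\ref{th1} can be read as a limit on the motion. Restoring units, any admissible planar trajectory obeys
\be
|\vec\zeta(t+\tau)-\vec\zeta(t)|\le c_s\tau+C\,\xi\Big(1+\frac{\N(T)}{\N_0}\Big)^{2/3}\Big(\frac{c_s\tau}{\xi}\Big)^{1/3}
\ee
for $0\le t<t+\tau\le T$. At a bounded cost in bogolons, the impurity can outrun sound only by a distance of order $\tau^{1/3}$. Theorem~\ref{th2} shows that neither exponent can be lowered.

The bound also applies when the mean velocity vanishes. Consider a circle of radius $R\ge3\beta^{3/2}\delta^{-2}$ traversed at speed $\beta=1+\delta>1$. An arc of duration $\tau=8\delta^{-3/2}$ has a chord of length at least $\beta\tau-\beta^3\tau^3/24R^2$, so its excess is at least $\delta\tau/2$. Eq.~\eqref{main} then gives $\N(T)\ge c\lfloor\delta^{3/2}T/8\rfloor$.

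\subsubsection{Role of the sudden start}

Ref.~\cite{suzuki} asked whether its laws come from the sudden start of the motion. At the critical speed, exactly half of the logarithm does, and the ramp \eqref{ramp} removes this half. The other half is present for every planar protocol. It is reversible, since bringing the impurity back to rest leaves only ${\cal O}(1)$ bogolons.

Above the critical speed, no preparation removes the linear growth. Outside the passages, the proof of Theorem~\ref{th1} uses only $|G_{\vec q}|\le1$. The theorem therefore remains valid if the coupling is switched on and off in any manner outside the intervals in Eq.~\eqref{main}, as long as its magnitude does not exceed $|g_{\rm i}|$.

\subsubsection{Uniform motion is not always optimal}

One might expect the smallest supersonic rate to be $\Gamma(\beta)$ itself. This is false for a fast impurity. For straight motion, integration over the transverse momenta turns Eq.~\eqref{N} into
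\be
\N=\frac12\int dq\int_{\omega_{|q|}}^\infty d\omega\,w(\omega)\Big|\int_0^Tdt\,\e^{\I\omega t-\I q\zeta(t)}\Big|^2,
\ee
where $w(\omega)=\frac12[1-(1+4\omega^2)^{-1/2}]$. For $\zeta(t)=\beta t+A\sin\Omega t$, the Bessel expansion of the exponential gives the long-time rate
\be
\Gamma_A=\pi\int dq\sum_lJ_l^2(qA)\,w(q\beta+l\Omega)\,\Theta(q\beta+l\Omega-\omega_{|q|}),
\ee
where $\Theta$ is the step function. For $A=0$ this equals $\Gamma(\beta)$. For small $A$,
\begin{align}
\Gamma_A-\Gamma(\beta)&=\frac{\pi A^2}4\,[Q(\Omega)+Q(-\Omega)-2Q(0)]+{\cal O}(A^4),\\
Q(\nu)&=\int dq\,q^2\,w(q\beta+\nu)\,\Theta(q\beta+\nu-\omega_{|q|}).
\end{align}
Substituting $q=\beta p$ and using dominated convergence, we find $\beta^{-3}Q(x\beta^2)\to\frac12\int_{p^2<p+x}p^2dp$ as $\beta\to\infty$. For $x=\frac14$, $-\frac14$ and $0$, this limit equals $5\sqrt2/24$, $0$ and $1/6$, respectively.

At $\Omega=\beta^2/4$, the square bracket therefore behaves as $(5\sqrt2-8)\beta^3/24$, which is negative. For all sufficiently large $\beta<V$, a weak modulation at this frequency lowers the rate at the same mean speed. Theorem~\ref{th1} shows that no motion in a plane can lower it by more than a bounded factor.

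\subsubsection{Assumptions and limitations}

All statements concern the Hamiltonian \eqref{ham}, which assumes weak coupling, a point-like impurity and a prescribed trajectory. Interactions between bogolons and vortex formation are not included.

Within this model, we have not determined the optimal constant in the supersonic regime. For non-planar motion we have proved linear growth, but we have not proved the exponent $3/2$ or the coefficient $1/3$ as lower bounds.

\subsection{Comparison with previous results}

\subsubsection{Prescribed trajectories}

The closest earlier result is Eq.~\eqref{known}, due to Suzuki, who also derived Eq.~\eqref{N} for a general trajectory \cite{s05,suzuki}. Accelerated and periodic motions were evaluated in Refs.~\cite{s05,s06,s10}. Kovalev \textit{et al.} recently treated translation combined with rotation in a two-dimensional condensate, using the Bessel expansion that we also used above \cite{kovalev}. For water waves, a drag formula along arbitrary trajectories is available \cite{gierczak}, and the effect of velocity oscillations on the mean drag has been studied \cite{dode}.

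These works compute the response to a given motion. Theorems~\ref{th1}--\ref{th3} instead bound the response over all admissible motions, and Theorem~\ref{th2} shows that the planar bounds are attained. Ref.~\cite{chakrabarti} optimizes the transport of a trapped impurity through a BEC, but its figure of merit is the survival of the bound state in the trap.

\subsubsection{Mobile impurities}

Critical dynamics near $c_s$ has also been studied for a freely recoiling quantum impurity, by perturbative, master-equation and variational methods \cite{boyanovsky,nielsen,seetharam}. Rigorous results for a classical particle with back reaction were obtained at small coupling, for potentials whose Fourier transform vanishes at zero momentum \cite{fg,leger}. In those problems the dynamics selects the motion. Here the motion is arbitrary, and the estimates use no equation of motion for the impurity.

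\subsubsection{Origin of the methods}

Eq.~\eqref{key} is a local, quantitative form of a classical fact: a unimodular function with a one-sided spectrum has a monotone phase \cite{garnett}. Global one-sided Fourier estimates for unimodular functions are due to Bourgain and Kozma \cite{bk}. Stopping times like those in Sec.~\ref{sec:count} are standard in the study of the variation of paths \cite{cll}. Power-law ramps that reduce excitation near a critical point appear in Ref.~\cite{bp}.

\section{Summary and outlook}\label{sec:sum}

We have determined, up to constant factors and an additive constant, the smallest number of Bogoliubov excitations needed to carry a point-like impurity through a condensate along any planar path of bounded speed. The three regimes known for uniform motion persist for the optimal peak number, with the coefficient of the critical logarithm reduced from $2/3$ to exactly $1/3$. The final number can be kept bounded as long as the displacement exceeds $c_sT$ by no more than order $T^{1/3}$. Beyond this window it grows as in Eq.~\eqref{intro}. A supersonic mean velocity forces linear growth for non-planar paths as well.

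Two problems remain open within the model. One is to extend Theorems~\ref{th1} and \ref{th2} to non-planar motion, which needs a substitute for Eq.~\eqref{half}. The other is to find the optimal supersonic trajectory, and in particular to decide whether uniform motion gives the smallest rate just above the speed of sound.

\begin{thebibliography}{99}
\bibitem{landau} L.~D. Landau, J. Phys. USSR \textbf{5}, 71 (1941).
\bibitem{bog} N.~N. Bogoliubov, J. Phys. USSR \textbf{11}, 23 (1947).
\bibitem{km} D.~L. Kovrizhin and L.~A. Maksimov, Phys. Lett. A \textbf{282}, 421 (2001).
\bibitem{ap} G.~E. Astrakharchik and L.~P. Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{suzuki} J. Suzuki, \textit{Creation of excitations from a uniform impurity motion in the condensate}, arXiv:1305.6749.
\bibitem{s05} J. Suzuki, \textit{Motion of classical impurities in the homogeneous Bose-Einstein condensate}, arXiv:gr-qc/0504141.
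\bibitem{s06} \textit{Critical velocities for energy dissipation from periodic motions of impurity in Bose-Einstein condensates}, arXiv:cond-mat/0605459.
\bibitem{s10} J. Suzuki, \textit{Radiation from accelerated impurities in Bose-Einstein condensate}, arXiv:1008.4200.
\bibitem{kovalev} V.~M. Kovalev, A.~N. Osipov, O.~V. Kibis, and I.~G. Savenko, arXiv:2608.07912.
\bibitem{chen} X. Chen, E. Torrontegui, D. Stefanatos, J.-S. Li, and J.~G. Muga, arXiv:1108.1703.
\bibitem{stein} E.~M. Stein, \textit{Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII.
\bibitem{gierczak} L. Gierczak \textit{et al.}, \textit{Unsteady wave drag on a disturbance moving along an arbitrary trajectory}, arXiv:2005.00857.
\bibitem{dode} A. Dode \textit{et al.}, \textit{Wave drag during an unsteady motion}, J. Fluid Mech. \textbf{951}, A15 (2022).
\bibitem{chakrabarti} A. Chakrabarti, I. Mazets, T.-N. Xu, X. Chen, and G. Kurizki, arXiv:2109.13647.
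\bibitem{boyanovsky} D. Boyanovsky, D. Jasnow, X.-L. Wu, and R.~C. Coalson, arXiv:1907.08324.
\bibitem{nielsen} K.~K. Nielsen, L.~A. Pe\~na Ardila, G.~M. Bruun, and T. Pohl, New J. Phys. \textbf{21}, 043014 (2019).
\bibitem{seetharam} K. Seetharam, Y. Shchadilova, F. Grusdt, M.~B. Zvonarev, and E. Demler, Phys. Rev. Lett. \textbf{127}, 185302 (2021).
\bibitem{fg} J. Fr\"ohlich and Z. Gang, \textit{Emission of Cherenkov radiation as a mechanism for Hamiltonian friction}, arXiv:1311.6377.
\bibitem{leger} T. L\'eger, \textit{Scattering for a particle interacting with a Bose gas}, arXiv:1902.03012.
\bibitem{garnett} J.~B. Garnett, \textit{Bounded Analytic Functions} (Academic Press, 1981).
\bibitem{bk} J. Bourgain and G. Kozma, \textit{One cannot hear the winding number}, arXiv:math/0612192.
\bibitem{cll} T. Cass, C. Litterer, and T. Lyons, Ann. Probab. \textbf{41}, 3026 (2013).
\bibitem{bp} R. Barankov and A. Polkovnikov, Phys. Rev. Lett. \textbf{101}, 076801 (2008).
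\end{thebibliography}

\end{document}
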